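# A short proof of the Granville–Koukoulopoulos theorem on sums of multiplicative functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Granville and Koukoulopoulos established the Landau–Selberg–Delange expansion for divisor-bounded multiplicative functions whose average over the primes is known only with a logarithmic saving. We give a short, self-contained proof of their theorem, with the same uniformity and a slightly sharper error term. The proof uses the hyperbola method, Leibniz's rule and one Fourier inversion.

## 1. Introduction

Fix $k,A,C>0$, and let $J$ be the largest integer less than $A$. Define $\tau_k$ by $\zeta(s)^k=\sum\tau_k(n)n^{-s}$. Let $f$ be a multiplicative function with $|f|\le\tau_k$ such that, for some $\alpha\in\mathbb C$,
$$
\Big|\sum_{p\le x}f(p)\log p-\alpha x\Big|\le \frac{Cx}{(\log x)^A}\qquad(x\ge2). \tag{1}
$$
Write $F(s)=\sum f(n)n^{-s}$.

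**Theorem.** *The derivatives of order at most $J$ of $(s-1)^\alpha F(s)$ extend continuously to $\Re s\ge1$. For $0\le j\le J$, let $c_j$ and $\tilde c_j$ be the Taylor coefficients at $s=1$ of $(s-1)^\alpha F(s)$ and $(s-1)^\alpha F(s)/s$, respectively. Then, for $x\ge3$,*
$$
\sum_{n\le x}f(n)=x\sum_{j=0}^J\tilde c_j\frac{(\log x)^{\alpha-j-1}}{\Gamma(\alpha-j)}+O(R(x)) \tag{2}
$$
*and*
$$
\sum_{n\le x}f(n)=\int_2^x\sum_{j=0}^J c_j\frac{(\log y)^{\alpha-j-1}}{\Gamma(\alpha-j)}\,dy+O(R(x)), \tag{3}
$$
*where*
$$
R(x)=x(\log x)^{k-1-A}+\mathbf 1_{A=J+1}\,x(\log x)^{\Re\alpha-1-A}\log\log x .
$$
*The implied constants depend only on $k$, $A$ and $C$.*

### Previous work

The classical method of Landau, Selberg and Delange gives such expansions when $F(s)\zeta(s)^{-\alpha}$ continues analytically, or has sufficiently many absolutely convergent derivatives at $s=1$; see [T, Ch. II.5].

Under hypothesis (1), the theorem is due to Granville and Koukoulopoulos [GK, Theorem 1], with the error term
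$$
O\big(x(\log x)^{k-1-A}(\log\log x)^{\mathbf 1_{A=J+1}}\big).
$$
They also show that this is optimal when $\alpha=k\ge1$ and $A\notin\mathbb Z$. Since then, de la Bretèche and Tenenbaum [BT] have obtained sharp estimates under different sets of hypotheses. Ramaré, Sedunova and Sharma [RSS] have treated logarithmic averages of non-negative functions by means of a differential equation. I know of no simpler proof of the full theorem than the original one.

The proof in [GK] first reduces to functions with special values at prime powers, and estimates a Taylor remainder. It then has four stages:

1. a smoothed version of the theorem, uniform in the test function;
2. an asymptotic expansion for the convolution of the expected main term with the von Mangoldt function of $f$;
3. a test-function argument showing that the unwanted coefficients of that expansion vanish;
4. an induction over dyadic ranges of $x$, with a second test-function argument to cancel a remaining main term.

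### What is new

The proof below keeps a Taylor estimate and dispenses with all four stages. It uses no smoothing, no induction on $x$, no contour shifting, and not even the prime number theorem. Since $|\alpha|\le k$, our statement contains that of [GK]. It also shows that the factor $\log\log x$ can be dropped for each fixed $\alpha\ne k$.

The idea is to differentiate the *regular part* $(s-1)^\alpha F(s)/s$ many times. Each derivative is, up to a harmless Euler product, the function itself times a polynomial in the derivatives of its logarithm. By (1), the summatory functions attached to those derivatives have no main term. The hyperbola method therefore bounds their products with nothing to evaluate (Lemma 2).

We then weight the error in (2) by a high power of $\log x$ and expand its transform by Leibniz's rule. The terms with many derivatives on the regular part are bounded trivially as Dirichlet convolutions. The other terms are bounded trivially as Fourier integrals.

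Some of the ingredients are borrowed. The recursion in Lemma 2 is modelled on the recursion $\Lambda_{j+1}=\Lambda_j\log+\Lambda_j*\Lambda$ for the higher von Mangoldt functions of Selberg and Bombieri. Weighting by a high power of the logarithm and integrating on $\Re s=1+1/\log x$ is a known device, used in [K] and [GK]. No result of those papers is used. The only estimate for primes that we quote is Mertens' formula $\sum_{p\le x}(\log p)/p=\log x+O(1)$.

## 2. Preliminaries

We write $z=s-1=\sigma+it$ with $\sigma>0$, and use principal powers of $z$. Put $N=J+1$, so that $N-1<A\le N$. Implied constants depend on $k,A,C$. In Section 3 they also depend on an index $j$, which will be bounded in terms of $k$ and $A$.

By (1) and partial summation, $\sum_{p\le x}f(p)(\log p)/p=(\alpha+o(1))\log x$. Since $|f(p)|\le k$, Mertens' formula gives
$$
|\alpha|\le k,\qquad \sum_{p\le e^u}\frac{|f(p)|\log p}{p}\ll 1+u\quad(u\ge0). \tag{4}
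$$
In particular $|z^{\alpha}|\asymp|z|^{\Re\alpha}$.

Factor $F(1+z)=G(z)B(z)$, where
$$
G(z)=\exp\Big(\sum_p\frac{f(p)}{p^{1+z}}\Big)=\sum_n\frac{g(n)}{n^{1+z}},\qquad B(z)=\sum_n\frac{b(n)}{n^{1+z}} .
$$
The coefficients of $G^{\pm1}$ are multiplicative and equal $(\pm f(p))^r/r!$ at $p^r$, so they are bounded by $\tau_k$. Hence $b$ is multiplicative, $|b|\le\tau_{2k}$, and $b(p)=0$. It follows that
$$
\sum_n\frac{|g(n)|}{n^{1+\sigma}}\ll\sigma^{-k}\quad(0<\sigma\le1),\qquad \sum_n\frac{|b(n)|}{n^{7/8}}\ll1, \tag{5}
$$
because the first sum is at most $\zeta(1+\sigma)^k$ and the second is $\prod_p(1+O(p^{-7/4}))$. From now on we use only (1), (4) and (5).

Our measures are locally finite complex measures $\mu$ on $[0,\infty)$ whose total variation $|\mu|([0,u])$ grows at most polynomially. Put
$$
\widehat\mu(z)=\int_{[0,\infty)}e^{-zv}\,d\mu(v),\qquad M_\mu(u)=\int_{[0,u]}e^{v-u}\,d\mu(v).
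$$
For example, if $\mu=\sum_n (a_n/n)\,\delta_{\log n}$, then $\widehat\mu(z)=\sum a_nn^{-1-z}$ and $M_\mu(\log x)=x^{-1}\sum_{n\le x}a_n$. The function $M_\mu$ is always right-continuous.

The transform of a function $\phi$ means that of $\phi(v)\,dv$. We write $v\mu$ for the measure $v\,d\mu(v)$, and $*$ for additive convolution. We have the usual rules
$$
\widehat{\mu*\nu}=\widehat\mu\,\widehat\nu,\qquad \widehat{v\mu}=-\widehat\mu\,',\qquad \widehat{M_\mu}(z)=\frac{\widehat\mu(z)}{1+z}.
$$

## 3. The derivatives of the regular part

Say that $\mu$ has *order $j$* if, for all $u\ge0$,
$$
|\mu|([0,u])\ll(1+u)^j\qquad\text{and}\qquad M_\mu(u)\ll(1+u)^{j-1-A}.
$$

**Lemma 1.** *If $\mu$ has order $j$ and $\nu$ has order $1$, then $v\mu$ and $\mu*\nu$ have order $j+1$.*

*Proof.* The bounds for the total variation are immediate. Partial summation gives
$$
M_{v\mu}(u)=uM_\mu(u)-\int_0^ue^{v-u}M_\mu(v)\,dv\ll(1+u)^{j-A},
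$$
where we bound the integral by splitting it at $u/2$. The hyperbola identity reads
$$
M_{\mu*\nu}(u)=\int_{[0,u/2]}M_\mu(u-v)\,d\nu(v)+\int_{[0,u/2]}M_\nu(u-v)\,d\mu(v)-M_\mu(\tfrac u2)M_\nu(\tfrac u2).
$$
In both integrals $1+u-v\asymp1+u$, so each of the three terms is $O((1+u)^{j-A})$. ∎

Define
$$
K(z)=\frac{z^\alpha G(z)}{1+z},\qquad Q(z)=\frac{z^\alpha F(1+z)}{1+z}=K(z)B(z).
$$
Then $K'/K=\widehat\nu$, where from now on
$$
\nu=(\alpha-e^{-v})\,dv-\sum_p\frac{f(p)\log p}{p}\,\delta_{\log p}.
$$
This measure has order $1$. Indeed, (4) bounds its total variation, and (1) gives
$$
M_\nu(u)=\alpha-e^{-u}\sum_{p\le e^u}f(p)\log p-(\alpha+u)e^{-u}\ll(1+u)^{-A}.
$$

**Lemma 2.** *For each integer $j\ge0$ there is a right-continuous function $M_j$ on $[0,\infty)$ such that*
$$
Q^{(j)}(z)=z^\alpha G(z)\,\widehat{M_j}(z),\qquad M_j(u)\ll(1+u)^{j-1-A}. \tag{6}
$$

*Proof.* Put
$$
\mu_0=\sum_n\frac{b(n)}n\,\delta_{\log n},\qquad \mu_{j+1}=\mu_j*\nu-v\mu_j .
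$$
We have $Q=K\widehat{\mu_0}$ and $K'=K\widehat\nu$, so repeated differentiation gives $Q^{(j)}=K\widehat{\mu_j}$. By (5), $\mu_0$ has bounded total variation and $M_{\mu_0}(u)\ll e^{-u/8}$, so $\mu_0$ has order $0$. By Lemma 1, $\mu_j$ has order $j$. Take $M_j=M_{\mu_j}$. ∎

## 4. The Taylor remainder

Write $\rho=|z|/\sigma\ge1$. Put $\ell(\sigma)=\log(2/\sigma)$ if $A=N$, and $\ell(\sigma)=1$ otherwise.

**Lemma 3.** *The functions $Q,Q',\dots,Q^{(J)}$ extend continuously to $\sigma\ge0$, and $\tilde c_j=Q^{(j)}(0)/j!\ll1$ for $j\le J$. The remainder $E(z)=Q(z)-\sum_{j=0}^J\tilde c_jz^j$ satisfies*
$$
E^{(j)}(z)\ll\rho^{\,k+N-j}\,\sigma^{A-j}\,\ell(\sigma)\qquad(0\le j\le N,\ \ 0<\sigma\le1). \tag{7}
$$

*Proof.* Let $a=\min(A,1/2)$. Then $M_\nu(u)\ll u^{-a}$, and so $\widehat\nu(z)=(1+z)\widehat{M_\nu}(z)\ll|1+z|\,\sigma^{a-1}$. This bound is integrable at $\sigma=0$. The formula
$$
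K(\sigma+it)=K(1+it)\exp\Big(-\int_\sigma^1\widehat\nu(\xi+it)\,d\xi\Big)
$$
therefore shows that $z^\alpha G(z)=(1+z)K(z)$ extends continuously to $\sigma\ge0$ and is $O(1)$ for $|z|\le1$. For $|z|\ge1$ we use $z^\alpha\ll|z|^k$ and (5) instead. In both cases,
$$
z^\alpha G(z)\ll\rho^k\qquad(0<\sigma\le1).
$$

If $j\le J$, then $j<A$, so $\int_0^\infty|M_j(u)|\,du\ll1$. The first two assertions now follow from (6). For $j=N$, (6) gives
$$
E^{(N)}(z)=Q^{(N)}(z)\ll\rho^k\int_0^\infty(1+u)^{N-1-A}e^{-\sigma u}\,du\ll\rho^k\sigma^{A-N}\ell(\sigma).
$$
This is (7) for $j=N$.

To pass from $j$ to $j-1$, where $1\le j\le N$, use $E^{(j-1)}(0)=0$ and integrate $E^{(j)}$ along the segment from $0$ to $z$. On this segment $\rho$ is constant, and arc length is $\rho$ times the increment of the real part. Since $A-j>-1$,
$$
E^{(j-1)}(z)\ll\rho^{\,k+N-j+1}\int_0^\sigma\xi^{A-j}\ell(\xi)\,d\xi\ll\rho^{\,k+N-j+1}\sigma^{A-j+1}\ell(\sigma).\qquad∎
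$$

## 5. Proof of the theorem

Since $z^\alpha F(1+z)=(1+z)Q(z)$, Lemma 3 gives the first assertion of the theorem. The same identity gives $c_j=\tilde c_j+\tilde c_{j-1}$, where $\tilde c_{-1}=0$.

For $u>0$ put
$$
\Delta(u)=e^{-u}\sum_{n\le e^u}f(n)-\sum_{j=0}^J\tilde c_j\frac{u^{\alpha-j-1}}{\Gamma(\alpha-j)},
$$
and fix $m=N+\lceil2k\rceil+2$. The first term of $\Delta$ has transform $F(1+z)/(1+z)=z^{-\alpha}Q(z)$. For $\Re w>-m$, Euler's integral gives
$$
\int_0^\infty(-u)^m\frac{u^{w-1}}{\Gamma(w)}e^{-zu}\,du=(-1)^m\frac{\Gamma(w+m)}{\Gamma(w)}z^{-w-m}=\frac{d^m}{dz^m}z^{-w},
$$
where all three expressions vanish if $w$ is a pole of $\Gamma$. We apply this with $w=\alpha-j$ for $0\le j\le J$. It follows that the transform of $(-u)^m\Delta(u)$ is
$$
\frac{d^m}{dz^m}\big(z^{-\alpha}E(z)\big)=\sum_{j=0}^m\gamma_jT_j(z),\qquad T_j(z)=z^{j-m-\alpha}E^{(j)}(z), \tag{8}
$$
by Leibniz's rule. Here $\gamma_j=\frac{m!}{j!}\binom{-\alpha}{m-j}\ll1$.

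**The terms with $j>N$.** Here $E^{(j)}=Q^{(j)}$, so (6) gives
$$
T_j(z)=z^{-(m-j)}\,G(z)\widehat{M_j}(z).
$$
The product $G\widehat{M_j}$ is the transform of the function
$$
\sum_{n\le e^u}\frac{g(n)}nM_j(u-\log n)\ll(1+u)^{j-1-A}\sum_{n\le e^u}\frac{|g(n)|}n\ll(1+u)^{j+k-1-A}.
$$
The first bound holds because $j-1-A\ge0$, and the second follows from (5) with $\sigma=1/(1+u)$. Dividing a transform by $z$ corresponds to integrating the function from $0$ to $u$. Hence $T_j=\widehat{h_j}$ for a right-continuous function $h_j$ with
$$
h_j(u)\ll(1+u)^{m+k-1-A}. \tag{9}
$$

**The terms with $j\le N$.** Fix $\sigma\in(0,1]$. By (7), the relation $|z|=\rho\sigma$ and the choice of $m$,
$$
T_j(z)\ll\rho^{\,k+N-m-\Re\alpha}\,\sigma^{A-m-\Re\alpha}\ell(\sigma)\le\rho^{-2}\sigma^{A-m-\Re\alpha}\ell(\sigma).
$$
Since $\int_{\mathbb R}\rho^{-2}\,dt=\pi\sigma$, we obtain
$$
\int_{\mathbb R}|T_j(\sigma+it)|\,dt\ll\sigma^{A+1-m-\Re\alpha}\ell(\sigma). \tag{10}
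$$

**Conclusion.** By (8), the function
$$
\Phi(u)=(-u)^m\Delta(u)-\sum_{N<j\le m}\gamma_jh_j(u)
$$
has transform $\sum_{j\le N}\gamma_jT_j$. The function $e^{-\sigma u}\Phi(u)\mathbf 1_{u>0}$ is integrable, and by (10) so is its Fourier transform $t\mapsto\widehat\Phi(\sigma+it)$. Fourier inversion gives
$$
e^{-\sigma u}|\Phi(u)|\le\frac1{2\pi}\int_{\mathbb R}|\widehat\Phi(\sigma+it)|\,dt\ll\sigma^{A+1-m-\Re\alpha}\ell(\sigma)
$$
for almost every $u>0$. As $\Phi$ is right-continuous, this holds for every $u>0$.

For $u\ge1$, choose $\sigma=1/u$, add back the terms bounded in (9), and divide by $u^m$. The result is
$$
\Delta(u)\ll u^{k-1-A}+u^{\Re\alpha-1-A}\,\ell(1/u).
$$
Taking $u=\log x$ and recalling that $\Re\alpha\le k$ proves (2).

Finally, let $P(x)$ be the main term in (2). Since $c_j=\tilde c_j+\tilde c_{j-1}$,
$$
P'(y)=\sum_{j=0}^Jc_j\frac{(\log y)^{\alpha-j-1}}{\Gamma(\alpha-j)}+\tilde c_J\frac{(\log y)^{\alpha-J-2}}{\Gamma(\alpha-J-1)}.
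$$
The last term is $O((\log y)^{k-1-A})$ for $y\ge2$, and $P(2)\ll1$. Integrating over $[2,x]$ shows that the main terms of (2) and (3) differ by $O(x(\log x)^{k-1-A})$. This proves (3). ∎

## 6. A remark on averaged size conditions

In [GK, §7] the condition $|f|\le\tau_k$ is relaxed to
$$
\sum_{p\le x,\ r\ge1}\frac{|f(p^r)|}{p^r}\le k\log\log x+O(1),\qquad
\sum_{p\le x}\frac{|f(p)|\log p}p\ll\log x,\qquad
\sum_{p\le x,\ r\ge1}\frac{|f(p^r)|^2}{p^r}=o(\log x).
$$
Our proof covers this version too, with constants that also depend on these three bounds. It suffices to check (4) and (5).

By (1), $\sum_{p\le x}f(p)/p=\alpha\log\log x+O(1)$, so the first two conditions give (4). The first condition and partial summation give $\sum_p|f(p)|p^{-1-\sigma}\le k\log(1/\sigma)+O(1)$ for $0<\sigma\le1$. Exponentiating yields the bound for $g$ in (5).

The third condition implies that $\sum_{p,\,r\ge1}|f(p^r)|^2p^{-9r/8}\ll1$. Also $\sum_{p,\,r\ge2}p^{-5r/8}$ converges. By the Cauchy–Schwarz inequality, the numbers
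$$
\varepsilon_p=|f(p)|^2p^{-7/4}+\sum_{r\ge2}|f(p^r)|p^{-7r/8}
$$
therefore have a bounded sum. The Euler factor of $\sum|b(n)|n^{-7/8}$ at $p$ is $1+O(\varepsilon_p)$, which gives the bound for $b$ in (5).
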